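\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\Be}{{\mathfrak B}}
\newcommand{\Mc}{{\mathfrak M}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\Wq}{W(L^\infty,\ell^q_\nu)}
\newcommand{\WB}{W(\Be,\ell^q_\nu)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Invertibility of the Gabor frame operator]{Invertibility of the Gabor frame operator on Wiener amalgam spaces: arbitrary lattices and exponents}
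\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krishtal and Okoudjou showed that, on a lattice $\alpha\Z^d\times\beta\Z^d$, the space $W(L^\infty,\ell^1_\nu)$ is preserved in passing from a Gabor frame to its canonical dual. We find the exact range of this theorem. If $\Wq$, $0<q\le1$, contains a frame generator for a lattice $\Lambda\subset\R^{2d}$, then it is preserved if and only if the time projection of $\Lambda$ is discrete and $\nu$ satisfies the Gelfand--Raikov--Shilov condition. When the projection is not discrete, the dual of a generator in $W(L^\infty,\ell^1)$ may belong to $L^p$ only for $p=2$. No other space $W(L^p,\ell^q)$, $0<p,q\le\infty$, is preserved, unless it contains all generators or none. The theorem does hold on every lattice once $L^\infty$ is replaced by the space of Bessel vectors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

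For $\lambda=(x,\omega)\in\R^{2d}$ write $\pi(\lambda)g(t)=M_\omega T_xg(t)=e^{2\pi i\omega\cdot t}g(t-x)$, and let $\Lambda\subset\R^{2d}$ be a lattice of full rank. The system $\mathcal G(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$ is a Gabor frame when the \emph{frame operator}
\[
S_gf=\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g}\,\pi(\lambda)g
\]
is bounded and invertible on $L^2=L^2(\R^d)$. We then call $g\in L^2$ a \emph{generator}. The functions $\tilde g=S_g^{-1}g$ and $g^\dagger=S_g^{-1/2}g$ generate the \emph{canonical dual} frame and the \emph{canonical tight} frame, and
\begin{equation}\label{recon}
f=\sum_{\lambda\in\Lambda}\ip{f}{\pi(\lambda)g}\,\pi(\lambda)\tilde g,\qquad f\in L^2.
\end{equation}
The standard facts of Gabor analysis used below can be found in \cite{Gr01}.

To use \eqref{recon} outside $L^2$ one needs to know which properties of $g$ pass to $\tilde g$. The Schwartz class is preserved by a theorem of Janssen \cite{Jan95}. The Feichtinger algebra is preserved by a theorem of Gr\"ochenig and Leinert \cite{GL04}, and this remains true on every lattice \cite{Gr04}. Lee, Philipp and Voigtlaender \cite{LPV} proved the same, again on every lattice, for the Sobolev space $H^1$, its Fourier image, and their intersection.

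For Wiener's space $W(L^\infty,\ell^1_\nu)$, which imposes no smoothness, the corresponding result is due to Krishtal and Okoudjou \cite{KO}. If $\Lambda=\alpha\Z^d\times\beta\Z^d$, the weight $\nu$ is admissible (Definition~\ref{weight}), and $g$ belongs to this space, then so do $\tilde g$ and $g^\dagger$. Balan, Christensen, Krishtal, Okoudjou and Romero \cite{BCKOR} extended this to multi-window systems and showed that continuity is inherited as well; see \cite{PS,We} for further variants. As is pointed out in \cite{BCKOR}, this theory leans heavily on the product form of the lattice, which enters through Walnut's representation of $S_g$ \cite{Wa92}.

In this paper we treat all lattices and all exponents. The answer is governed by the group of time shifts
\[
\Lambda_t=\{x\in\R^d:\ (x,\omega)\in\Lambda\text{ for some }\omega\in\R^d\}.
\]
We call $\Lambda$ \emph{time-discrete} if $\Lambda_t$ is discrete. For $d=1$ this means that $\Lambda$ has a nonzero point on the frequency axis, which fails for almost every lattice.

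Our main result, Theorem~\ref{main}, says that the conclusion of \cite{KO} holds for $\Wq$, $0<q\le 1$, exactly when $\Lambda$ is time-discrete and $\nu$ is admissible. Sufficiency follows from a statement valid on every lattice, Theorem~\ref{positive}, in which local size is measured by the Bessel bound. The necessity of time-discreteness follows from Theorem~\ref{negative}, which also covers all exponents $0<p,q\le\infty$. It shows that, unless $\Lambda$ is time-discrete, $p=\infty$ and $q\le1$, every generator has small perturbations in $W(L^p,\ell^q)$ whose duals lie only in those amalgam spaces that contain all generators.

The positive results rest, as in \cite{KO}, on Baskakov's version of Wiener's lemma \cite{Bas97}. The negative results combine a category argument with a tensor power argument, in the spirit of the work on functions operating on Fourier transforms \cite{HKKR}. The tensor factors are supplied by central sequences, a device that goes back to Murray and von Neumann. The new point is that on every lattice that is not time-discrete, such sequences reproduce the $4\times4$ Hadamard matrix.

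Section~\ref{pre} contains the form of Wiener's lemma that we need, the facts about Bessel vectors, and the construction of the central sequences. The theorems are stated and proved in Section~\ref{mai}, which ends with a counterexample to a conjecture from \cite{KO}.

\section{Preliminaries}\label{pre}

\subsection{Amalgam spaces and Wiener's lemma.}

\begin{definition}\label{weight}
A \emph{weight} is an even function $\nu:\Z^d\to[1,\infty)$ with $\nu(k+m)\le\nu(k)\nu(m)$. It is \emph{admissible} if it satisfies the Gelfand--Raikov--Shilov condition $\lim_{n\to\infty}\nu(nk)^{1/n}=1$ for every $k\in\Z^d$.
\end{definition}

Let $Q=[0,1)^d$ and $0<p,q\le\infty$, and put $\nm{c}_{\ell^q_\nu}=\nm{c\,\nu}_{\ell^q}$. The space $W(L^p,\ell^q_\nu)$ consists of the measurable $f$ with $(\nm{f}_{L^p(k+Q)})_{k\in\Z^d}\in\ell^q_\nu$. It grows when $p$ decreases or $q$ increases. For $\nu\equiv1$ we use the equivalent translation invariant quasi-norm
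\[
\nm{f}_{p,q}=\bigl\|\,y\mapsto\nm{f}_{L^p(y+Q)}\,\bigr\|_{L^q(\R^d)}.
\]
Thus $\nm{f}_{p,p}=\nm{f}_{L^p}$, and $|\ip fv|\le\nm f_{p,q}\nm v_{p',q'}$ if $p,q\ge1$. For $q\le1$ the functional $\nm{\cdot}^q_{\ell^q_\nu}$ is subadditive, and it is submultiplicative with respect to convolution.

Let $\chi_k$ be the operator of multiplication by the indicator of $k+Q$. For $A\in\cB(L^2)$ set
\[
\dd_A(m)=\sup_{k\in\Z^d}\nm{\chi_{k+m}A\chi_k},\qquad m\in\Z^d.
\]
Then $\nm A\le\nm{\dd_A}_{\ell^1}$ and $\dd_{AB}\le\dd_A*\dd_B$, and the operators with $\dd_A\in\ell^1$ form a unital Banach algebra $\mathcal C$. The following result is Baskakov's theorem \cite{Bas97}, as quoted in \cite[Theorem 2.3]{KO}, for the representation $\theta\mapsto\sum_ke^{2\pi ik\cdot\theta}\chi_k$ of $\R^d/\Z^d$. Indeed, the $m$th Fourier coefficient of $A$ is $\sum_k\chi_{k+m}A\chi_k$, whose norm is $\dd_A(m)$.

\begin{theorem}\label{wie}
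If $A\in\mathcal C$ is invertible on $L^2$, then $A^{-1}\in\mathcal C$.
\end{theorem}

Wiener lemmas for matrices with $q<1$ are known, see \cite{GPT}. We deduce the version that we need.

\begin{cor}\label{powers}
Let $\nu$ be admissible and $0<q\le1$. If $\dd_A\in\ell^q_\nu$ and $\nm A<1$, then $\sum_{n\ge0}\nm{\dd_{A^n}}^q_{\ell^q_\nu}<\infty$.
\end{cor}

\begin{proof}
By Theorem~\ref{wie} the spectral radius of $A$ in $\mathcal C$ is less than $1$. Hence some power $R$ of $A$ has $a=\nm{\dd_R}_{\ell^1}<1$, and it suffices to prove the claim for $R$. Write $\dd_R=u+w$, where $u$ is the restriction of $\dd_R$ to $\{|m|_\infty\le L\}$ and $L$ is so large that $b=\nm w_{\ell^q_\nu}^q<1-a^q$. For $k\le n$ the sequence $u^{*k}$ is bounded by $a^k$ and supported in $\{|m|_\infty\le nL\}$. With $c_n=\sum_{|m|_\infty\le nL}\nu(m)^q$ we get
\[
\nm{\dd_{R^n}}^q_{\ell^q_\nu}\le\sum_{k=0}^n\binom nk\nm{u^{*k}}^q_{\ell^q_\nu}\,b^{n-k}\le c_n(a^q+b)^n.
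\]
Since $\nu$ is admissible and $\nu(m)\le\prod_i\nu(m_ie_i)$, we have $c_n^{1/n}\to1$.
\end{proof}

\subsection{Bessel vectors.}

For $\lambda=(x,\omega)$ and $\lambda'=(x',\omega')$ put $\sigma(\lambda,\lambda')=x'\cdot\omega-x\cdot\omega'$. Then
\begin{equation}\label{comm}
\pi(\lambda)\pi(\lambda')=e^{-2\pi ix\cdot\omega'}\pi(\lambda+\lambda')=e^{2\pi i\sigma(\lambda,\lambda')}\pi(\lambda')\pi(\lambda).
\end{equation}
Let $\Mc$ be the $*$-algebra of all bounded operators on $L^2$ that commute with $\pi(\Lambda)$. It contains $\pi(\mu)$ for every $\mu$ in the \emph{adjoint lattice} $\Lambda^\circ=\{\mu:\sigma(\mu,\Lambda)\subset\Z\}$.

Let $\Be$ be the set of those $f\in L^2$ for which $D_fc=\sum_\lambda c_\lambda\pi(\lambda)f$ defines a bounded operator $\ell^2(\Lambda)\to L^2$. With the norm $\nm f_\Be=\nm{D_f}\ge\nm f_{L^2}$ it is a Banach space containing $C_c^\infty$. This space of \emph{Bessel vectors} is also the setting of \cite{LPV}. For $f,h\in\Be$, $A\in\Mc$ and $\mu\in\R^{2d}$ we have
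\begin{equation}\label{rules}
S_f=D_fD_f^*,\quad D_fD_h^*\in\Mc,\quad D_{Af}=AD_f,\quad D_{\pi(\mu)f}=\pi(\mu)D_f\Delta_\mu,
\end{equation}
where $\Delta_\mu$ is a diagonal unitary operator on $\ell^2(\Lambda)$. In particular, time-frequency shifts are isometries of $\Be$, and the generators form an open subset of $\Be$.

Fix $\psi\in C_c^\infty$, supported in $[-1,1]^d$, whose translates $\psi_k=T_k\psi$, $k\in\Z^d$, sum to $1$. For $0<q\le1$ let $\WB$ be the space of all $f$ with
\[
\nm f_{\WB}=\bigl\|(\nm{\psi_kf}_\Be)_{k\in\Z^d}\bigr\|_{\ell^q_\nu}<\infty.
\]
It is contained in $W(L^2,\ell^q_\nu)\subset L^1$. Let $P_k$ be the coordinate projection of $\ell^2(\Lambda)$ associated with $\{(x,\omega)\in\Lambda:x\in k+Q\}$. For $f\in\Be$ put $\dd_f(m)=\sup_k\nm{\chi_{k+m}D_fP_k}$.

\begin{lemma}\label{bessel}
Let $\nu$ be a weight and $0<q\le1$.
\begin{enumerate}
\item[(a)] $\WB=\{f\in\Be:\dd_f\in\ell^q_\nu\}$, and $\nm{\dd_f}_{\ell^q_\nu}$ is an equivalent quasi-norm.
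\item[(b)] If $\Lambda$ is time-discrete, then $\Be$ embeds continuously in $L^\infty$, and $\WB=\Wq$ with equivalent quasi-norms.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By comparing supports, $\dd_{\psi_lf}(m)=0$ unless $|m-l|_\infty\le1$. If $f\in\WB$, then $\sum_l\psi_lf$ converges to $f$ in $\Be$, and so $\dd_f(m)\le\sum_{|l-m|_\infty\le1}\nm{\psi_lf}_\Be$. Conversely, let $f\in\Be$. By \eqref{rules}, $\dd_{M_\xi f}=\dd_f$ for all $\xi$. The formula $\psi_lf=\int\widehat{\psi_l}(\xi)M_\xi f\,d\xi$ therefore shows that $\psi_lf\in\Be$ and $\dd_{\psi_lf}\le\nm{\hat\psi}_{L^1}\dd_f$. Hence
\[
\nm{\psi_lf}_\Be\le\sum_m\dd_{\psi_lf}(m)\le\nm{\hat\psi}_{L^1}\sum_{|m-l|_\infty\le1}\dd_f(m).
\]

(b) The group $\Lambda_t$ is discrete and spans $\R^d$, so it has rank $d$. Hence $\Omega=\{\omega:(0,\omega)\in\Lambda\}$ is a lattice of rank $d$, and $\Lambda$ is a union of sets $\{x\}\times(\omega_x+\Omega)$, $x\in\Lambda_t$. By Parseval's identity there is $c>0$ such that
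\[
\sum_{\omega\in\omega_x+\Omega}|\ip u{M_\omega T_xf}|^2=c\,\nm{u\,T_x\bar f}_{L^2}^2
\]
whenever $u,f\in L^2$ and one of them has support of sufficiently small diameter. Take $x=0$ and let $u$ be the indicator of a small ball. Lebesgue's differentiation theorem gives $c\nm f_{L^\infty}^2\le\nm f_\Be^2$. If instead $f$ has small support, summation over $x\in\Lambda_t$ gives $\nm f_\Be\le C\nm f_{L^\infty}$. Cutting $\psi_kf$ into a fixed number of such pieces, we see that $\nm{\psi_kf}_\Be$ and $\nm{\psi_kf}_{L^\infty}$ are comparable, uniformly in $k$.
\end{proof}

The next lemma uses the trace on $\Mc$, familiar from \cite{DLL}.

\begin{lemma}\label{trace}
Let $g$ be a generator and let $\varphi\in\Be$ satisfy $\ip{\tilde g}\varphi\ne0$. Then $K=D_{\tilde g}D_\varphi^*$ is not nilpotent.
\end{lemma}

\begin{proof}
Put $\tau(A)=\ip{A\tilde g}g$ for $A\in\Mc$. By \eqref{recon},
\[
\tau(AB)=\sum_\lambda\ip{B\tilde g}{\pi(\lambda)g}\ip{A\tilde g}{\pi(\lambda)^*g},\qquad A,B\in\Mc.
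\]
Since $\pi(\lambda)^*$ is a unimodular multiple of $\pi(-\lambda)$, the sum is unchanged if $\pi(\lambda)$ and $\pi(\lambda)^*$ trade places. Thus $\tau(AB)=\tau(BA)$. The same exchange gives
\[
\tau(K)=\sum_\lambda\ip{\tilde g}{\pi(\lambda)\varphi}\ip{\tilde g}{\pi(\lambda)^*g}
=\sum_\lambda\ip{\tilde g}{\pi(\lambda)g}\ip{\pi(\lambda)\tilde g}{\varphi}=\ip{\tilde g}\varphi\neq0.
\]
The orthogonal projections $\Pi_k$ onto $\ker K^k\ominus\ker K^{k-1}$ belong to $\Mc$ and satisfy $\Pi_kK\Pi_k=0$. If $K^n=0$, then $\Pi_1+\dots+\Pi_n=I$ and $\tau(K)=\sum_k\tau(\Pi_kK\Pi_k)=0$, a contradiction.
\end{proof}

\subsection{Central sequences of time-frequency shifts.}

Call a sequence $(\mu_j)$ in $\Lambda^\circ$ \emph{central} if $\dist(\mu_j,\Lambda)\to0$. In that case
\begin{equation}\label{cent}
\sigma(\mu_j,\mu)\to0\pmod 1\qquad\text{for every fixed }\mu\in\Lambda^\circ.
\end{equation}
From now on, $\kappa=0$ if $\Lambda$ is time-discrete, and $\kappa=1/2$ otherwise.

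\begin{lemma}\label{seq}
There are three central sequences $\mu^a_j=(x^a_j,\omega^a_j)$, $a=1,2,3$, such that, as $j\to\infty$,
\begin{enumerate}
\item $x^1_j,x^2_j\to0$, and $|k_1\omega^1_j+k_2\omega_j^2|\to\infty$ for all $(k_1,k_2)\in\Z^2\setminus\{0\}$;
\item the matrix $(x^a_j\cdot\omega^b_j)_{a,b=1,2}$ tends to $\left(\begin{smallmatrix}0&\kappa\\ \kappa&0\end{smallmatrix}\right)$ modulo $1$;
\item $|x^3_j|\to\infty$, and $\sigma(\mu_j^a,\mu_j^b)\to0$ modulo $1$ for all $a,b\in\{1,2,3\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\R^{2d}/\Lambda$ is compact, every $\mu\in\Lambda^\circ$ has a central sequence of integer multiples $n_j\mu$ with $n_j\to\infty$. Applying this to an element with nonzero time component gives $\mu_j^3$. Once a pair satisfying (1) and (2) is found, \eqref{cent} shows that (3) holds after the pair is replaced by a sufficiently sparse subsequence.

If $\Lambda$ is time-discrete, $\Lambda^\circ$ contains a point $(0,\omega)\ne0$. Let $\mu^1_j$ be a central sequence of its multiples as above, and let $\mu^2_j$ be a subsequence with $|\omega_j^2|\ge j|\omega^1_j|$. Then (1) and (2) hold.

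Assume now that $\Lambda$ is not time-discrete. Let $\mathfrak G\subset(\R/\Z)^{2\times2}$ be the set of all limits of $(x^a_j\cdot\omega^b_j)_{a,b=1,2}$ along pairs of central sequences satisfying (1). By a diagonal argument, $\mathfrak G$ is closed.

We claim that $\mathfrak G$ is closed under addition. Given two pairs $\mu^a_j$ and $\hat\mu^a_j$, fix $j$ and let $l\to\infty$. Then $\hat x^a_l\cdot\omega_j^b\to0$ for all $a,b$, and so \eqref{cent} gives $x^a_j\cdot\hat\omega^b_l\to0$ modulo $1$. If $l(j)$ grows fast enough, the pair $\mu^a_j+\hat\mu^a_{l(j)}$ therefore satisfies (1), and its limit matrix is the sum of the two given ones.

Next we find an element of $\mathfrak G$ with an irrational entry. Put
\[
\Gamma_\delta=\{\mu=(x,\omega)\in\Lambda^\circ:\ |x|<\delta,\ \dist(\mu,\Lambda)<\delta\}.
\]
The set of $\xi\in\R^d$ such that $(0,\xi)$ is at distance less than $\delta/2$ from both $\Lambda$ and $\Lambda^\circ$ is the preimage of a neighborhood of $0$ under a continuous homomorphism into a torus. It is thus relatively dense. Hence there is $R(\delta)\ge1$ such that every ball of radius $R(\delta)$ contains the frequency $\omega$ of a point of $\Gamma_\delta$. If $(0,\omega)\in\Lambda^\circ$, then $\omega\cdot\Lambda_t\subset\Z$. Such vectors $\omega$ do not span $\R^d$, because $\Lambda_t$ is not discrete. So each $\Gamma_\delta$ has points with $x\ne0$ and $|\omega|$ arbitrarily large.

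Put $R_j=R(1/j)$ and choose $\mu^1_j\in\Gamma_{1/(jR_j)}$ with $x^1_j\neq0$ and $|\omega_j^1|\ge j$. Choose $\xi_j\in\R^d$ with $x^1_j\cdot\xi_j\in\sqrt2+\Z$ and $|\xi_j|\ge j|\omega_j^1|+R_j$, and then $\mu_j^2\in\Gamma_{1/j}$ with $|\omega^2_j-\xi_j|\le R_j$. This pair is central and satisfies (1), and $x_j^1\cdot\omega^2_j\to\sqrt2$ modulo $1$. A subsequence yields $B\in\mathfrak G$ with $B_{12}=\sqrt2$.

Being a nonempty closed subsemigroup of a compact group, $\mathfrak G$ is a group. Replacing $\mu^2_j$ by $-\mu_j^2$ changes the signs of the off-diagonal entries of $B$. Subtracting the result from $B$, we get $\left(\begin{smallmatrix}0&s\\ t&0\end{smallmatrix}\right)\in\mathfrak G$ with $s=2\sqrt2$. Interchanging the two sequences gives $\left(\begin{smallmatrix}0&t\\ s&0\end{smallmatrix}\right)\in\mathfrak G$. One of the numbers $s\pm t$ is irrational, so $\mathfrak G$ contains a matrix $\left(\begin{smallmatrix}0&u\\ \pm u&0\end{smallmatrix}\right)$ with $u$ irrational. For either sign, the closed group generated by this matrix contains $\left(\begin{smallmatrix}0&1/2\\ 1/2&0\end{smallmatrix}\right)$.
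\end{proof}

Fix such sequences. Let $\TT$ be the unit circle; all tori carry normalized Haar measure. To a trigonometric polynomial
\[
F(z)=\sum_{k\in\Z^3}c_kz_1^{k_1}z_2^{k_2}z_3^{k_3}=\sum_{m\in\Z}F^{(m)}(z_1,z_2)z_3^m
\]
on $\TT^3$ we associate the operators
\[
F[j]=\sum_{k\in\Z^3}c_k\,\pi(\mu^3_j)^{k_3}\pi(\mu^1_j)^{k_1}\pi(\mu^2_j)^{k_2}\in\Mc.
\]
For a function $u$ on $\TT^2$ let $Hu=u$ if $\kappa=0$. If $\kappa=1/2$, let
\begin{equation}\label{had}
Hu(z_1,z_2)=\tfrac12\bigl(u(z_1,z_2)+u(-z_1,z_2)+u(z_1,-z_2)-u(-z_1,-z_2)\bigr).
\end{equation}
In both cases $H$ multiplies $z_1^{k_1}z_2^{k_2}$ by $e^{2\pi i\kappa k_1k_2}=\pm1$, and $H^2=I$. Define
\[
N_{p,q}(F)=\bigl\|(\nm{HF^{(m)}}_{L^p(\TT^2)})_{m\in\Z}\bigr\|_{\ell^q}.
\]

\begin{lemma}\label{transfer}
Let $F,F_1,\dots,F_n,G$ be trigonometric polynomials on $\TT^3$.
\begin{enumerate}
\item[(a)] $\limsup_j\nm{F[j]}\le\nm F_{L^\infty}$.
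\item[(b)] For $K_1,\dots,K_n\in\Mc$ and $u,v\in L^2$,
\[
\lim_j\ip{K_1F_1[j]^*\cdots K_nF_n[j]^*u}{G[j]v}=\ip{K_1\cdots K_nu}{v}\int_{\TT^3}\overline{F_1\cdots F_nG}.
\]
\item[(c)] $\limsup_j\nm{F[j]f}_{p,q}\le N_{p,q}(F)\nm f_{p,q}$ for $f\in C_c(\R^d)$ and $0<p,q\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the $C^*$-algebra of bounded sequences in $\cB(L^2)$ modulo sequences tending to $0$ in norm. By \eqref{comm} and Lemma~\ref{seq}(3), the sequences $\pi(\mu_j^a)$ define three commuting unitaries in it. Their functional calculus gives (a). It also shows that $F[j]G[j]-(FG)[j]$ and $F[j]^*-\bar F[j]$ tend to $0$ in norm.

(b) If $F=z^k$, then $F[j]$ is a unimodular multiple of $\pi(\mu_j)$, where $\mu_j=\sum_ak_a\mu_j^a$. We can write $\mu_j=\lambda_j+\epsilon_j$ with $\lambda_j\in\Lambda$ and $\epsilon_j\to0$. For $K\in\Mc$ we then have $\pi(\mu_j)^*K\pi(\mu_j)=\pi(\epsilon_j)^*K\pi(\epsilon_j)\to K$ strongly. If $k\ne0$, then $|\mu_j|\to\infty$, and so $\pi(\mu_j)\to0$ weakly. By linearity, for every $F$,
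\[
KF[j]-F[j]K\to0\ \text{ strongly},\qquad F[j]\to\Bigl(\int_{\TT^3} F\Bigr)I\ \text{ weakly}.
\]
Using the first relation $n$ times, starting from the right, we obtain
\[
\nm{K_1F_1[j]^*\cdots K_nF_n[j]^*u-(\overline{F_1\cdots F_n})[j]K_1\cdots K_nu}_{L^2}\to0.
\]
The second relation, applied to $\overline{F_1\cdots F_nG}$, now gives (b).

(c) By \eqref{comm}, $\pi(\mu_j^1)^{k_1}\pi(\mu_j^2)^{k_2}=e^{-2\pi i\theta_j}\pi(k_1\mu_j^1+k_2\mu_j^2)$, where
\[
\theta_j=\tfrac{k_1(k_1-1)}2\,x_j^1\cdot\omega_j^1+\tfrac{k_2(k_2-1)}2\,x_j^2\cdot\omega_j^2+k_1k_2\,x^1_j\cdot\omega_j^2\to\kappa k_1k_2\pmod1.
\]
Since $x^1_j,x_j^2\to0$, the functions $F^{(m)}[j]f$ are supported in a fixed compact set, and
\[
F^{(m)}[j]f-u_jf\to0\ \text{ uniformly, where }\ u_j(t)=HF^{(m)}(e^{2\pi i\omega_j^1\cdot t},e^{2\pi i\omega_j^2\cdot t}).
\]
Let $p<\infty$. Approximate the continuous function $|HF^{(m)}|^p$ uniformly by trigonometric polynomials. Lemma~\ref{seq}(1) and the Riemann--Lebesgue lemma give
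\[
\int_{y+Q}|u_jf|^p\to\nm{HF^{(m)}}_{L^p}^p\int_{y+Q}|f|^p.
\]
The convergence is uniform in $y$, because these functions of $y$ are equicontinuous and have a common compact support. Hence
\[
\limsup_j\nm{F^{(m)}[j]f}_{p,q}\le\nm{HF^{(m)}}_{L^p}\nm f_{p,q}.
\]
For $p=\infty$ this inequality is immediate. Finally, $F[j]f=\sum_m\pi(\mu_j^3)^mF^{(m)}[j]f$. For large $j$ no cube $y+Q$ meets the supports of two summands, so $\nm{F[j]f}_{p,q}$ is the $\ell^q$ quasi-norm of the sequence $(\nm{F^{(m)}[j]f}_{p,q})_m$.
\end{proof}

\begin{definition}
A pair $(p,q)\in(0,\infty]^2$ is \emph{trivial} for $\Lambda$ if either $\Lambda$ is time-discrete and $q\ge\max(p,2)$, or $\Lambda$ is not time-discrete and $p\le2\le q$. It is a \emph{Wiener pair} for $\Lambda$ if $\Lambda$ is time-discrete, $p=\infty$ and $q\le1$.
\end{definition}

For a trivial pair, $W(L^p,\ell^q)$ contains all of $\Be$. In the first case this is because $\Be\subset L^2\cap L^\infty\subset L^q\subset W(L^p,\ell^q)$, and in the second because $L^2\subset W(L^p,\ell^q)$.

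\begin{lemma}\label{poly}
\begin{enumerate}
\item[(a)] If $(p_0,q_0)$ is not a Wiener pair, there is a trigonometric polynomial $E$ with $0\le E\le1$, $\max E=1$ and $N_{p_0,q_0}(E)<1$.
\item[(b)] If $1<p,q<\infty$ and $(p,q)$ is not trivial, there is a trigonometric polynomial $G$ with $|G|\le1$ and $N_{p',q'}(G)<\nm G_{L^2}^2$.
\end{enumerate}
If $\kappa=1/2$ and $p>2$, both can be chosen independent of $z_3$.
\end{lemma}

\begin{proof}
(a) Put $a=\re z_1$, $b=\re z_2$ and $E=(1+a)(1+b)/4$. If $\kappa=1/2$, then $HE=(1+a+b-ab)/4$, which takes values in $[-1/2,1/2]$. If $\kappa=0$ and $p_0<\infty$, then $N_{p_0,q_0}(E)=\nm E_{L^{p_0}}<1$. In the remaining case $q_0>1$, and we take instead $E=(1+\re z_3)/2$, whose coefficients are $1/4,1/2,1/4$.

(b) It suffices to find a measurable $G$ with $|G|=1$ and $N_{p',q'}(G)<1$. Indeed, its Fej\'er means are bounded by $1$ and converge to it in $L^2$, and passing to them does not increase $N_{p',q'}$. Let $J\subset\TT$ be a half circle. At least one of the following three cases occurs.

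If $q<2$, take $G=2\cdot1_J(z_3)-1$. Its Fourier coefficients form a unit vector of $\ell^2$ with more than one nonzero entry, so their $\ell^{q'}$ norm is less than $1$.

If $\kappa=0$ and $q<p$, take $G=1_J(z_1)+1_{\TT\setminus J}(z_1)z_3$. Then $N_{p',q'}(G)=2^{1/q'-1/p'}<1$.

If $\kappa=1/2$ and $p>2$, take $G=H(2\cdot1_{J\times J})$. By \eqref{had}, $G=\pm1$ almost everywhere, and $N_{p',q'}(G)=2\cdot4^{-1/p'}<1$.
\end{proof}

\section{Main results}\label{mai}

Throughout this section $\Lambda\subset\R^{2d}$ is an arbitrary lattice of full rank.

\begin{theorem}\label{main}
Let $\nu$ be a weight, let $0<q\le1$, and suppose that $\Wq$ contains at least one generator. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda$ is time-discrete and $\nu$ is admissible.
\item[(ii)] For every generator $g\in\Wq$, the operator $S_g$ is bounded and boundedly invertible on $\Wq$.
\item[(iii)] For every generator $g\in\Wq$, we have $\tilde g\in\Wq$.
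\end{enumerate}
If these hold, then also $g^\dagger\in\Wq$ for every such $g$.
\end{theorem}

The assumption that a generator exists only excludes the case in which (ii) and (iii) are vacuous. We derive the theorem from two more general statements. The first is the form that the theorem of Krishtal and Okoudjou takes on an arbitrary lattice.

\begin{theorem}\label{positive}
Let $\nu$ be admissible, let $0<q\le1$, and let $g\in\WB$ be a generator. Then $S_g$, $S_g^{-1}$ and $S_g^{-1/2}$ are bounded on $\WB$. In particular, $\tilde g,g^\dagger\in\WB$.
\end{theorem}

\begin{proof}
Write $S=S_g$. From $\chi_{k+m}S\chi_k=\sum_i(\chi_{k+m}D_gP_i)(\chi_kD_gP_i)^*$ we get
\[
\dd_S(m)\le\sum_l\dd_g(m+l)\,\dd_g(l).
\]
So $\dd_S\in\ell^q_\nu$ by Lemma~\ref{bessel}(a). The operator $A=I-S/\nm S$ has norm less than $1$. For $\gamma\in\{1,1/2\}$ the binomial series gives $S^{-\gamma}=\nm S^{-\gamma}\sum_{n\ge0}c_nA^n$ with $0\le c_n\le1$. By Corollary~\ref{powers}, $\dd_{S^{-\gamma}}\in\ell^q_\nu$. Finally, for $T\in\Mc$ and $f\in\Be$ the identity $D_{Tf}=TD_f$ yields $\dd_{Tf}\le\dd_T*\dd_f$. We apply this to $T=S$ and $T=S^{-\gamma}$ and use Lemma~\ref{bessel}(a) again.
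\end{proof}

\begin{remark}
The same estimates show that $(f,g,h)\mapsto D_hD_g^*f$ is bounded on $\WB$. This map preserves $C_c^\infty$, since for such functions the coefficients $\ip f{\pi(x,\omega)g}$ vanish for large $x$ and decay rapidly in $\omega$. By the series above, the closure of $C_c^\infty$ in $\WB$ contains $\tilde g$ and $g^\dagger$ whenever it contains $g$. Thus the continuity theorem of \cite{BCKOR} for one window also holds on all time-discrete lattices and for all $q\le 1$.
\end{remark}

The second statement shows that, away from Wiener pairs, the dual can fail to belong to all nontrivial amalgam spaces at once.

\begin{theorem}\label{negative}
Let $g_0$ be any generator and let $\eta>0$.
\begin{enumerate}
\item[(a)] Suppose that $(p_0,q_0)\in(0,\infty]^2$ is not a Wiener pair. There is a continuous $h$ with $\nm h_\Be+\nm h_{p_0,q_0}<\eta$ such that $g=g_0+h$ is a generator, and neither $\tilde g$ nor $g^\dagger$ belongs to $W(L^p,\ell^q)$ for any nontrivial pair $(p,q)$.
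\item[(b)] Suppose that $\Lambda$ is not time-discrete. There is $h\in C_c(\R^d)$ with $\nm h_\Be+\nm h_{L^\infty}<\eta$ such that $g=g_0+h$ is a generator, and neither $\tilde g$ nor $g^\dagger$ belongs to $W(L^p,\ell^\infty)$ for any $p>2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (a) put $O=\R^d$; if $\Lambda$ is not time-discrete, we may and do assume $p_0=\infty$. In case (b) put $p_0=q_0=\infty$, and let $O$ be an open ball on which $\tilde g_0$ is not almost everywhere zero. Let $X$ be the closure of $C_c^\infty(O)$ in $\Be\cap W(L^{p_0},\ell^{q_0})$, with $\nm h_X=\max(\nm h_\Be,\nm h_{p_0,q_0})$. It is a quasi-Banach space, so Baire's theorem applies to it. It embeds in $L^\infty$, either by Lemma~\ref{bessel}(b) or because $p_0=\infty$. Hence its elements are continuous and vanish off $O$.

Let $\mathcal U$ be the set of $h\in X$ such that $g_0+h$ is a generator whose canonical dual is not almost everywhere zero on $O$. It is an open neighborhood of $0$. Fix $\gamma\in\{1,1/2\}$ and a nontrivial pair with $1<p,q<\infty$; in case (b) assume $p>2$. We shall prove that
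\[
\mathcal E=\{h\in\mathcal U:\ S_{g_0+h}^{-\gamma}(g_0+h)\in W(L^p,\ell^q)\}\quad\text{is meager in }X.
\]

This suffices. Indeed, let $f\in L^2$ belong to the amalgam space of some nontrivial pair. By H\"older's inequality we may move $(1/p,1/q)$ along the segment towards $(1/2,1/2)$ until $1<p,q<\infty$. We may then slightly decrease $p$ and increase $q$ to make them rational. These operations keep the pair nontrivial, and they preserve the condition $p>2$. So only countably many sets $\mathcal E$ have to be avoided.

Suppose that $\mathcal E$ is not meager. The map $h\mapsto S_{g_0+h}^{-\gamma}(g_0+h)$ is continuous from $\mathcal U$ to $L^2$, and $\nm\cdot_{p,q}$ is lower semicontinuous on $L^2$ by Fatou's lemma. Thus $\mathcal E$ is a countable union of relatively closed sublevel sets, one of which has an interior point. We obtain $g\in g_0+\mathcal U$ and $\delta,L>0$ such that
\begin{equation}\label{ball}
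\nm{S_{g+h}^{-\gamma}(g+h)}_{p,q}\le L\qquad\text{whenever }\nm h_X\le\delta.
\end{equation}

\emph{Step 1: Taylor coefficients.} Let $\Gamma$ be a circle in the open right half-plane surrounding the spectrum of $S_g$, and let $R_\zeta=(\zeta-S_g)^{-1}$. For $\nm h_X\le1$ and complex $z,w$ put
\[
S_h(z,w)=(D_g+zD_h)(D_g^*+wD_h^*),\qquad\Phi_h(z,w)=S_h(z,w)^{-\gamma}(g+zh).
\]
After decreasing $\delta$, the Riesz--Dunford integral over $\Gamma$ defines $\Phi_h$ as a holomorphic $L^2$-valued function on $\{|z|,|w|<2\delta\}$, bounded uniformly in $h$. Note that $\Phi_h(z,\bar z)=S_{g+zh}^{-\gamma}(g+zh)$. By the Neumann series for the resolvent, the coefficient of $z^0w^n$ in $\Phi_h$ is $\Psi_n(h,\dots,h)$, where $\Psi_n$ is the symmetrization of the map
\[
(h_1,\dots,h_n)\mapsto\frac1{2\pi i}\int_\Gamma\zeta^{-\gamma}(R_\zeta D_gD_{h_1}^*)\cdots(R_\zeta D_gD_{h_n}^*)R_\zeta g\,d\zeta.
\]

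Choose $\varphi\in C_c^\infty(O)$ with $\nm\varphi_X\le1$ and $\ip{\tilde g}\varphi\ne0$. We claim that
\begin{equation}\label{nonzero}
\Psi_n(\varphi,\dots,\varphi)\ne0\qquad\text{for infinitely many }n.
\end{equation}
The Taylor coefficients of $S_\varphi(0,w)^{-\gamma}$ belong to $\Mc$. An element of $\Mc$ that annihilates $g$ is zero, because $\mathcal G(g,\Lambda)$ is complete. If \eqref{nonzero} failed, $S_\varphi(0,w)^{-\gamma}$ would therefore be a polynomial in $w$. Squaring if $\gamma=1/2$, the same would be true of
\[
S_\varphi(0,w)^{-1}=(I+wD_{\tilde g}D_\varphi^*)^{-1}S_g^{-1}.
\]
Then $D_{\tilde g}D_\varphi^*$ would be nilpotent, contrary to Lemma~\ref{trace}.

\emph{Step 2: a bound for the coefficients.} Let $E$ and $G$ be given by Lemma~\ref{poly}, independent of $z_3$ in case (b). Fix an integer $k\ge2$ so large that, with $\varepsilon=1/k$,
\[
\Theta:=\nm G_{L^2}^2\,N_{p',q'}(G)^{\varepsilon-1}>1.
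\]
For $v\in C_c(\R^d)$ write $[v]=\nm v_{p',q'}^{1-\varepsilon}\nm v_{L^2}^\varepsilon$. We claim that for each $n\ge1$ there is $C_n$ such that
\begin{equation}\label{bound}
|\ip{\Psi_n(h_1,\dots,h_n)}v|\le C_n[v]\qquad\text{whenever }\nm{h_1}_X,\dots,\nm{h_n}_X\le1.
\end{equation}
By polarization we may assume $h_1=\dots=h_n=h$. The monomials $z^a\bar z^b$ with $a+b<kn$ are linearly independent on the unit disc. Hence there are finitely many points $\zeta_i$ of the disc and scalars $c_i$ such that $\sum_ic_i\zeta_i^a\bar\zeta_i^{\,b}$ equals $1$ for $(a,b)=(0,n)$, and equals $0$ for all other $(a,b)$ with $a+b<kn$. By Cauchy's estimates,
\[
\Bigl\|\sum_ic_i\Phi_h(t\zeta_i,t\bar\zeta_i)-t^n\Psi_n(h,\dots,h)\Bigr\|_{L^2}\le Ct^{kn},\qquad0<t\le\delta,
\]
with $C$ independent of $h$. Together with \eqref{ball} this gives
\[
|\ip{\Psi_n(h,\dots,h)}v|\le C'\bigl(t^{-n}\nm v_{p',q'}+t^{kn-n}\nm v_{L^2}\bigr).
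\]
After enlarging $C'$ this also holds for $t>\delta$, because $\Psi_n(h,\dots,h)$ is bounded in $L^2$. For $v\neq0$ the choice $t^{kn}=\nm v_{p',q'}/\nm v_{L^2}$ proves \eqref{bound}.

\emph{Step 3: amplification.} For $\rho\in(0,\infty)^n$ let $M_n(\rho)$ be the supremum of $|\ip{\Psi_n(h_1,\dots,h_n)}v|$ over all $h_i\in C_c^\infty(O)$ and $v\in C_c(\R^d)$ with
\[
\nm{h_i}_\Be<1,\qquad\nm{h_i}_{p_0,q_0}<\rho_i,\qquad[v]<1.
\]
It is finite by \eqref{bound}, and it is nondecreasing in each $\rho_i$. Abbreviate $N=N_{p_0,q_0}$. We claim that for all $F_0,F_1,\dots,F_n\in\{1,E,G,\bar G\}$,
\begin{equation}\label{amp}
M_n\bigl(N(F_1)\rho_1,\dots,N(F_n)\rho_n\bigr)\ge N_{p',q'}(F_0)^{\varepsilon-1}\Bigl|\int_{\TT^3}F_0F_1\cdots F_n\Bigr|\,M_n(\rho).
\end{equation}
Let $h_i$ and $v$ be competitors for $M_n(\rho)$, and put
\[
h_{i,j}=F_i[j]h_i,\qquad v_j=N_{p',q'}(F_0)^{\varepsilon-1}F_0[j]v.
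\]
For large $j$ we have $h_{i,j}\in C_c^\infty(O)$; in case (b) this holds because the time shifts occurring in $F_i[j]$ tend to $0$. By \eqref{rules}, $\nm{h_{i,j}}_\Be\le\nm{F_i[j]}\nm{h_i}_\Be$. Since $|F_i|\le1$, parts (a) and (c) of Lemma~\ref{transfer} show that $h_{i,j}$ and $v_j$ are competitors for the left side of \eqref{amp} when $j$ is large. Moreover,
\[
R_\zeta D_gD_{h_{i,j}}^*=(R_\zeta D_gD_{h_i}^*)F_i[j]^*,\qquad R_\zeta D_gD_{h_i}^*\in\Mc.
\]
We apply Lemma~\ref{transfer}(b) for each $\zeta\in\Gamma$ and each ordering of the $h_i$. Dominated convergence gives
\[
\ip{\Psi_n(h_{1,j},\dots,h_{n,j})}{v_j}\to\ip{\Psi_n(h_1,\dots,h_n)}v\int_{\TT^3}\overline{F_0F_1\cdots F_n},
\]
which proves \eqref{amp}.

Since $N(E)<1$, there is an integer $l\ge1$, independent of $n$, with $r:=N(E)^lN(\bar G)\le1$. Start from $\rho=(1,\dots,1)$ and apply \eqref{amp} $l$ times with $F_0=1$ and $F_1=\dots=F_n=E$. Then, for each $i=1,\dots,n$, apply it once with $F_0=G$, $F_i=\bar G$, and the other polynomials equal to $1$. We obtain
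\[
M_n(1,\dots,1)\ge M_n(r,\dots,r)\ge\Theta^n\Bigl(\int_{\TT^3}E^n\Bigr)^lM_n(1,\dots,1).
\]
As $n\to\infty$ we have $(\int E^n)^{1/n}\to\max E=1$, while $\Theta>1$. So the factor on the right exceeds $1$ for all large $n$. This forces $M_n(1,\dots,1)=0$ for all large $n$, which contradicts \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{positive} and Lemma~\ref{bessel}(b), (i) implies (ii) and the assertion about $g^\dagger$. Clearly (ii) implies (iii).

Assume (iii), and let $g\in\Wq$ be a generator. If $\Lambda$ were not time-discrete, Theorem~\ref{negative}(b) would give a generator in $g+C_c\subset\Wq$ with an unbounded canonical dual. So $\Lambda$ is time-discrete.

Suppose that $\nu$ is not admissible. The function
\[
s(m)=\lim_{n\to\infty} n^{-1}\ln\nu(nm)=\inf_{n\ge1}n^{-1}\ln\nu(nm),\qquad m\in\Z^d,
\]
is subadditive and satisfies $s(km)=|k|s(m)$ for $k\in\Z$. It therefore extends to a nonzero seminorm on $\R^d$. As $\nu\ge e^s$ on $\Z^d$, every $u\in\Wq$ satisfies $|u|\le C_ue^{-s}$ almost everywhere. Choose $\mu=(x,\omega)\in\Lambda^\circ$ with $s(x)>0$, put $U=\pi(\mu)$, and fix $f\in C_c$ with $\ip{\tilde g}f\ne0$. For $u\in\Wq$ the Laurent series
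\[
\mathcal L_u(\zeta)=\sum_{k\in\Z}\ip{U^ku}f\,\zeta^k
\]
converges on the annulus $e^{-s(x)}<|\zeta|<e^{s(x)}$.

For $0<t<1$ the function $(I-tU)g\in\Wq$ is a generator, since its frame operator is $(I-tU)S_g(I-tU^*)$. Its canonical dual is $u_t=(I-tU^*)^{-1}\tilde g$, which lies in $\Wq$ by (iii). Hence $\mathcal L_{\tilde g}(\zeta)=(1-t\zeta)\mathcal L_{u_t}(\zeta)$ on the annulus, and $\mathcal L_{\tilde g}(1/t)=0$ for all $t$ close to $1$. It follows that $\mathcal L_{\tilde g}\equiv0$, although its constant term is $\ip{\tilde g}f\ne0$. This contradiction shows that $\nu$ is admissible.
\end{proof}

We can now list all unweighted amalgam spaces for which a theorem of this kind holds.

\begin{cor}\label{class}
Let $0<p,q\le\infty$, and suppose that $W(L^p,\ell^q)$ contains some generators but not all of them. Then $\tilde g\in W(L^p,\ell^q)$ for every generator $g\in W(L^p,\ell^q)$ if and only if $\Lambda$ is time-discrete, $p=\infty$ and $q\le1$. The same is true with $g^\dagger$ in place of $\tilde g$.
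\end{cor}

\begin{proof}
For a Wiener pair apply Theorem~\ref{main}. Otherwise apply Theorem~\ref{negative}(a), with $(p_0,q_0)=(p,q)$, to a generator $g_0\in W(L^p,\ell^q)$. The pair $(p,q)$ is nontrivial because the space misses a generator.
\end{proof}

\begin{example}
Let $d=1$, and let $\Lambda$ be $\frac12\Z^2$ rotated through an angle with irrational tangent. This lattice is not time-discrete, and the Gaussian is a generator for it. The pairs $(p,p)$ with $p\ne2$ are nontrivial. By Theorem~\ref{negative}(a) there are continuous generators $g$, arbitrarily close to the Gaussian in $W(L^\infty,\ell^1)$, such that $\tilde g\in L^p(\R)$ only for $p=2$.

The same applies to every lattice that is not time-discrete and has a Schwartz generator. The lattices with a Schwartz generator are determined in \cite{ETV,CP}. They include all lattices of covolume less than $1$ for $d=1$, and almost all of them for every $d$. We do not determine which of the remaining lattices have a generator in $\Wq$.
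\end{example}

\begin{remark}
A second proof of the main theorem of \cite{KO} is outlined there, subject to \cite[Conjecture 3.8]{KO}. With $[f,h]_\alpha=\sum_kT_{\alpha k}(f\bar h)$, the conjecture asserts that for $g\in L^2$,
\[
\sum_r\nm{[g,T_{r/\beta}g]_\alpha}_{L^\infty}\nu(r)<\infty\quad\Longrightarrow\quad\sum_n\nm{[g,T_{\alpha n}g]_{1/\beta}}_{L^\infty}\nu(n)<\infty.
\]
This fails for $d=1$, $\alpha=1/2$, $\beta=1$ and $\nu\equiv1$. Let $(a_k)$ and $(b_k)$ be the Fourier coefficients of $1_J$ and $1_{\TT\setminus J}$, where $J$ is a half circle. Let $g$ equal $a_k$ on $[k,k+\frac12)$ and $b_k$ on $[k+\frac12,k+1)$. Since $\sum_ka_k\bar a_{k-r}=a_r$, and likewise for $(b_k)$, we have $[g,T_rg]_{1/2}=a_r+b_r=\delta_{r,0}$ for $r\in\Z$. On the other hand, $[g,T_rg]_1=a_r$ on $[0,\frac12)$, and $(a_r)\notin\ell^1$.
\end{remark}

\end{document}
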